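\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}

\title{Quantum homogeneous curves and torsion in the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
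Let $X$ be a smooth affine curve over an algebraically closed field of characteristic $0$. We prove that if $\cO(X)$ is a coideal subalgebra of a Hopf algebra which is noetherian, or PI, or residually finite dimensional, then the canonical bundle of $X$ has finite order. Consequently, of the curves obtained by removing one point from a given smooth projective curve of genus at least $2$, only finitely many are quantum homogeneous spaces of such Hopf algebras. Conversely, every smooth affine curve with torsion canonical bundle is a union of connected components of a smooth quantum homogeneous space of an affine residually finite dimensional Hopf algebra. The construction for the converse applies to every reduced complement of a hypersurface in a projective complete intersection, and so to every reduced plane curve.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

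\subsection{}
We work over an algebraically closed field $k$ of characteristic $0$. A right coideal subalgebra $C$ of a Hopf algebra $H$ is called a \emph{quantum homogeneous space} of $H$ if $H$ is faithfully flat over $C$ on both sides. Kr\"ahmer and Tabiri \cite{KT}, and then Brown and Tabiri \cite{BT}, asked which commutative affine algebras arise in this way.

Even for curves there are many more examples than in the classical theory. Goodearl and Zhang \cite{GZ} embedded the cusps $y^m=x^n$ in noetherian Hopf domains. The nodal cubic was treated in \cite{KT}, and in \cite{KM} with a noetherian Hopf algebra of Gel'fand-Kirillov dimension $1$. Brown and Tabiri \cite{BT} obtained the plane curves $f(y)=g(x)$ in which each of $f$ and $g$ is a monomial or has degree at most $5$.

\subsection{}
The restriction anticipated in \cite{BT} is that $C$ should be Gorenstein. This is a condition on the singularities, and says nothing about a smooth curve. We show that, for the Hopf algebras usually studied in ring theory, there is also a global restriction, and that it excludes most smooth curves.

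The Hopf algebras in question are those which satisfy
\begin{itemize}
\item[\bf(A)] \emph{every element of $H$ which is killed by all algebra homomorphisms from $H$ to simple artinian $k$-algebras is nilpotent.}
\end{itemize}
The prime radical of a ring is nil. So {\bf(A)} holds when $H$ is left or right noetherian, by Goldie's theorem, and when $H$ satisfies a polynomial identity, by Posner's theorem. It holds for domains of finite Gel'fand-Kirillov dimension, since these are Ore domains; see \cite{MR} for all three facts. It also holds when $H$ is \emph{residually finite dimensional}, that is, when the ideals of finite codimension intersect in $0$.

Curves need not be connected, and $\omega_X$ denotes the canonical bundle of $X$. Our main result is the following.

\begin{theorem}\label{main}
For a smooth affine curve $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\omega_X$ has finite order in $\Pic(X)$.
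\item[(ii)] $X$ is a union of connected components of a smooth affine curve $Y$ such that $\cO(Y)$ is a quantum homogeneous space of an affine residually finite dimensional Hopf algebra.
\item[(iii)] $X$ is a union of connected components of a smooth affine curve $Y$ such that $\cO(Y)$ is a right coideal subalgebra of a Hopf algebra satisfying {\bf(A)}.
\end{enumerate}
\end{theorem}

In (iii) there is no flatness hypothesis, and the Hopf algebra need not be affine or pointed, or have a bijective antipode. With Raynaud's theorem on torsion points we deduce

\begin{corollary}\label{punct}
Let $\Xb$ be a connected smooth projective curve of genus at least $2$. For all but finitely many $p\in\Xb$, the algebra $\cO(\Xb\setminus\{p\})$ is not a right coideal subalgebra of any noetherian, PI or residually finite dimensional Hopf algebra.
\end{corollary}

The implication (i)$\Rightarrow$(ii) rests on a construction valid in all dimensions.

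\begin{theorem}\label{CI}
Let $F_1,\ldots,F_q,z$ be a regular sequence of forms of positive degree in $k[y_0,\ldots,y_N]$, and suppose that the affine scheme
$$Y=\{F_1=\cdots=F_q=0,\ z\neq0\}\subseteq\mathbb{P}^N$$
is reduced. Then $\cO(Y)$ is a quantum homogeneous space of an affine residually finite dimensional Hopf algebra with bijective antipode.
\end{theorem}

We do not decide whether the additional components in Theorem \ref{main}(ii) are needed, or when the Hopf algebra there can be chosen noetherian. Nor do we claim that condition (i) is necessary in the absence of {\bf(A)}.

\subsection{Proof of Theorem \ref{main}}
For (iii)$\Rightarrow$(i), let $\cO(X)\subseteq H$ be a right coideal subalgebra, and let $\Xb$ be the smooth completion of $X$. The powers of $\omega_X^{-1}$ are Hopf modules. If $\omega_X$ has infinite order, their Zariski closure determines a nonzero abelian subvariety $B$ of the Jacobian of $\Xb$. A homomorphism from $H$ to a simple artinian algebra gives a correspondence on $\Xb$ with noncommutative coefficients. We attach a numerical class to this correspondence, and show that on $B$ the class behaves like a multiple of the diagonal. As in the case of equality in the Castelnuovo--Severi inequality, the correspondence then acts on the dual of $B$ by translations. It also preserves the points at infinity, so these translations lie in a fixed finite scheme. This contradicts {\bf(A)}.

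Several ingredients are borrowed. The Hopf module structure on the inverse canonical module, with its twist by $S^2$, was found by Kr\"ahmer \cite{K} for smooth quantum homogeneous spaces, following Brown and Zhang \cite{BZ}. We give a short proof which needs no flatness. The Hopf algebra of Theorem \ref{CI} is built in the manner of Manin's universal quantum groups \cite{Man}, and its modules come from the Ulrich modules of Backelin, Herzog and Ulrich \cite{BH,HUB}. The formula for its squared antipode is of the kind proved in \cite{CWZ}. The deduction of flatness from the projectivity of Hopf modules follows \cite{MW,Sk}.

\subsection{Layout and notation}
Hopf modules are discussed in \S1, and the family of line bundles is constructed in \S2. The tools for sheaves with artinian coefficients are in \S3. The obstruction is proved in \S4, and the converse in \S5. Corollary \ref{punct} and other examples are in \S6.

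The symbol $\otimes$ between vector spaces means $\otimes_k$. The structure maps of a Hopf algebra are $\Delta$, $\varepsilon$ and $S$. Comodules are right comodules, with coaction $\rho(m)=\sum m_0\otimes m_1$. Numerical equivalence is written $\equiv$.

\section{The canonical bundle as a Hopf module}

\subsection{Hopf modules}
In this section $H$ is any Hopf algebra and $C$ is a commutative affine $H$-comodule algebra. A \emph{Hopf module} is a $C$-module $M$ with a comodule structure such that $\rho(am)=\rho(a)\rho(m)$ for $a\in C$ and $m\in M$. For an algebra homomorphism $\varphi:H\to R$ put $\rho_\varphi=(\mathrm{id}\otimes\varphi)\rho$. For a comodule $M$ define the right $R$-linear map
$$\beta:M\otimes R\longrightarrow M\otimes R,\qquad m\otimes x\longmapsto\sum m_0\otimes\varphi(m_1)x.$$

\begin{lemma}\label{beta}
The map $\beta$ is bijective, and maps $U\otimes R$ onto itself for every subcomodule $U$ of $M$. If $M$ is a Hopf module, then $\beta((a\otimes1)\xi)=\rho_\varphi(a)\beta(\xi)$ for $a\in C$ and $\xi\in M\otimes R$.
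\end{lemma}

\begin{proof}
The inverse is $m\otimes x\mapsto\sum m_0\otimes\varphi(Sm_1)x$. The rest is immediate.
\end{proof}

\subsection{The inverse canonical module}
For a comodule $M$, let $M^{(j)}$ be $M$ with the coaction $\rho^{(j)}=(\mathrm{id}\otimes S^{2j})\rho$. As $S^2$ is a bialgebra endomorphism, this operation commutes with tensor products.

\begin{lemma}\label{theta}
Suppose that $C$ is smooth of pure dimension $d$, and let $\Theta$ be the inverse of its canonical module. For $m\geq1$, the $m$th tensor power $\Theta^m$ over $C$ has a comodule structure such that
\begin{equation}\label{twist}
\rho(ax)=\rho(a)\rho(x)=\rho(x)\rho^{(m)}(a)\qquad(a\in C,\ x\in\Theta^m).
\end{equation}
If $U$ is a subcomodule of $\Theta$, then the image $U^m$ of $U^{\otimes m}$ is a subcomodule of $\Theta^m$. If $C$ is a graded algebra whose homogeneous components are subcomodules, then so are the homogeneous components of $\Theta$.
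\end{lemma}

\begin{proof}
We use the standard isomorphism $\Theta\cong\Ext^d_{C\otimes C}(C,C\otimes C)$. Since $C\otimes C$ is noetherian and comodules are locally finite, $C$ has a bimodule resolution with terms $C\otimes T\otimes C$, where each $T$ is a finite dimensional comodule and the differentials are colinear. In the graded case we choose it graded. Write one differential, in bases, as
$$t'_j\longmapsto\sum_i a_{ij}\otimes t_i\otimes b_{ij},$$
where $a_{ij}\otimes b_{ij}$ abbreviates an element of $C\otimes C$. After interchanging the two copies of $C$, the dual complex has terms $C\otimes T^*\otimes C$ and differential
\begin{equation}\label{dual}
t_i^*\longmapsto\sum_j b_{ij}\otimes t_j'^*\otimes a_{ij}.
\end{equation}
Give these terms the coaction of $C\otimes T^*\otimes C^{(1)}$, where $T^*$ is the dual comodule defined using $S$.

To see that (\ref{dual}) is colinear we use two facts. First, a linear map $g:T\to M$ is colinear if and only if $\sum g(t_i)\otimes t_i^*$ is coinvariant. Second, if $\sum x\otimes y\in M\otimes M'$ is coinvariant, then so is $\sum y\otimes x\in M'\otimes M^{(1)}$. Indeed, the hypothesis says that $\sum x\otimes y_0\otimes y_1=\sum x_0\otimes y\otimes Sx_1$, so that
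$$\sum y_0\otimes x_0\otimes y_1S^2(x_1)=\sum y\otimes x_0\otimes S(x_2)S^2(x_1)=\sum y\otimes x\otimes1.$$
Now $\sum(a_{ij}\otimes t_i)\otimes(b_{ij}\otimes t_j'^*)$ is coinvariant, and $T^{(1)}=T^{**}$. The two facts therefore show that (\ref{dual}) is colinear.

The two actions of $C$ agree on the cohomology, which proves (\ref{twist}) for $m=1$. For general $m$, the case $m=1$ shows that the coaction on $\Theta\otimes\Theta^{(1)}\otimes\cdots\otimes\Theta^{(m-1)}$ descends to $\Theta^m$, and that it has the stated properties.
\end{proof}

\section{A bounded family of Hopf modules}\label{family}

\subsection{Poles at infinity}\label{setup}
In \S\ref{family} and \S\ref{obstruction}, $X$ is a smooth affine curve with smooth completion $\Xb$, and $C=\cO(X)$ is a right coideal subalgebra of a Hopf algebra $H$, with $\rho=\Delta|_C$. Sections of line bundles on $\Xb$ are identified with their restrictions to $X$.

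Choose a finite dimensional subcomodule $W$ of $C$ which contains $1$ and generates $C$ as an algebra. Let $D$ be the least divisor with $W\subseteq H^0(D)$. Its support is $\Xb\setminus X$, so $D$ is ample, and $W$ generates $\cO(D)$. By Serre's vanishing theorem, if $V\subseteq H^0(N)$ generates a line bundle $N$ on $\Xb$, then
\begin{equation}\label{mult}
V\cdot H^0(jD)=H^0(N(jD))\qquad(j\gg0).
\end{equation}
Taking $V=W$, we can fix an integer $c\geq0$ such that
\begin{equation}\label{c}
W^n\subseteq H^0(nD)\subseteq W^{n+c}\qquad(n\geq0).
\end{equation}

Next choose a finite dimensional subcomodule $U$ which generates the $C$-module $\Theta$. Let $N$ be the line bundle on $\Xb$ which extends $\Theta$ and is generated by $U$. The bound in the next lemma does not depend on $m$.

\begin{lemma}\label{bound}
For $m\geq1$ and $n\in\mathbb{Z}$, the subcomodule of $\Theta^m$ generated by $H^0(N^m(nD))$ is contained in $H^0(N^m((n+c)D))$.
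\end{lemma}

\begin{proof}
Let $x\in H^0(N^m(nD))$. For $j\gg0$, (\ref{mult}) and (\ref{c}) show that $W^jx$ lies in the subcomodule $Q=W^{n+j+c}U^m$. By (\ref{twist}), $\rho(x)\rho^{(m)}(W^j)\subseteq Q\otimes H$. Lemma \ref{beta} gives $\rho^{(m)}(W^j)(1\otimes H)=W^j\otimes H$. Hence
$$\rho(x)(W^j\otimes1)\subseteq Q\otimes H\subseteq H^0(N^m((n+j+c)D))\otimes H.$$
Since $W^j$ generates $\cO(jD)$, it follows that $\rho(x)\in H^0(N^m((n+c)D))\otimes H$.
\end{proof}

\begin{lemma}\label{slope}
The ratio $\deg N/\deg D$ is the same on all components of $\Xb$.
\end{lemma}

\begin{proof}
Let $e\in C$ be the characteristic function of the components on which the ratio is largest. Choose $m\geq1$ and $n$ such that $N^m(nD)$ is globally generated on these components, while $N^m((n+c)D)$ has negative degree on any others. By Lemma \ref{bound}, the $C$-module $e\Theta^m$ is generated by a subcomodule, so it is a subcomodule. Lemma \ref{beta}, with $R=H$, now shows that the commuting idempotents $e\otimes1$ and $\rho(e)$ have the same image on the faithful $C\otimes H$-module $\Theta^m\otimes H$. They are therefore equal. Applying $\varepsilon\otimes\mathrm{id}$ gives $e=\varepsilon(e)1$, so $e=1$.
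\end{proof}

\subsection{The family}\label{fam}
Let $J=\Pic^0(\Xb)$ be the product of the Jacobians of the components of $\Xb$. Choose a base point $x_i$ in each component, and let $\cL$ be the Poincar\'e bundle on $\Xb\times J$ which is trivial on every $\{x_i\}\times J$.

\begin{proposition}\label{Z}
Suppose that $\omega_X$ has infinite order. Then there are an irreducible affine variety $Z$, a nonconstant morphism $f:Z\to J$, and generators $e_1,\ldots,e_p$ of the $C\otimes\cO(Z)$-module
$$M=H^0\bigl(X\times Z,(\mathrm{id}\times f)^*\cL\bigr),$$
with the following property. For all $z$ in a Zariski dense subset $Z_0$ of $Z$, the fibre $M_z$ has a Hopf module structure for which $e_1(z),\ldots,e_p(z)$ is a basis of a subcomodule.
\end{proposition}

\begin{proof}
By Lemma \ref{slope} there are integers $a\geq1$ and $b$ with $P=N^a(-bD)\in J$. The point $P$ has infinite order. Fix $n$ such that $nD$ has degree at least twice the genus on each component. For $m\geq1$, Lemma \ref{bound} gives a subcomodule $U_m$ of $\Theta^{am}$ with
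$$H^0(P^m(nD))\subseteq U_m\subseteq H^0(P^m((n+c)D)).$$
As $L$ runs through $J$, the spaces $H^0(L((n+c)D))/H^0(L(nD))$ form a vector bundle on $J$. The $U_m$ give points of the scheme of subspaces of its fibres, which is of finite type. The closure of this set of points has an irreducible component with infinite image in $J$.

On that component we have a tautological bundle of subspaces of $H^0(L((n+c)D))$. Take for $Z$ a nonempty affine open subset over which this bundle has a basis $e_1,\ldots,e_p$, and for $Z_0$ the set of points $U_m$ in $Z$. The $e_i$ generate $M$ because every $L(nD)$ is globally generated.
\end{proof}

\section{Sheaves with artinian coefficients}

\subsection{Chern classes}\label{chern}
Let $R$ be a simple artinian $k$-algebra, of any dimension. An \emph{$R$-sheaf} on a $k$-scheme $Y$ of finite type is a quasi-coherent sheaf of right $\cO_Y\otimes R$-modules which is locally finitely generated. For an affine open set $Y'$, the ring $\cO(Y')\otimes R$ is noetherian by the Hilbert basis theorem.

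Serre's theorems on global generation, vanishing and coherence of direct images under projective morphisms hold for $R$-sheaves. The usual proofs apply, with the sheaves $\cO(j)\otimes R$ on projective space in place of $\cO(j)$. In particular, if $Y$ is projective we have an integer
$$\chi_R(\cF)=\sum_i(-1)^i\,\mathrm{length}_R\,H^i(Y,\cF).$$

An $R$-sheaf has only finitely many associated points as an $\cO_Y$-module. Indeed, in a nonzero $\cO(Y')\otimes R$-module, let $\mathfrak{p}$ be maximal among the annihilators in $\cO(Y')$ of nonzero elements. The elements killed by $\mathfrak{p}$ form a nonzero submodule which is torsion-free over $\cO(Y')/\mathfrak{p}$, and noetherian induction applies.

For $Y$ smooth and projective, $\cV\mapsto\chi_R(\cF\otimes^{\mathbf L}\cV)$ is a homomorphism $K_0(Y)\to\mathbb{Z}$. It therefore kills every divisible subgroup. When $Y$ is a connected curve it follows that
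\begin{equation}\label{div}
\chi_R(\cF\otimes^{\mathbf L}\cV)\text{ depends on $\cV$ only through its rank and degree.}
\end{equation}
For surfaces we have the following.

\begin{lemma}\label{c1}
Let $\cF$ be an $R$-sheaf on a connected smooth projective surface $Y$. There are integers $\rk\cF\geq0$ and $\kappa(\cF)$, and a class $c_1(\cF)\in\mathrm{NS}(Y)_{\mathbb{Q}}$, such that
$$\chi_R(\cF\otimes^{\mathbf L}\cV)=\rk\cF\cdot\chi(\cV)+c_1(\cF)\cdot c_1(\cV)+\kappa(\cF)\rk\cV\qquad(\cV\in K_0(Y)).$$
If $\rk\cF=0$, then $c_1(\cF)$ has nonnegative intersection with every nef class.
\end{lemma}

\begin{proof}
Any two points $y,y'$ lie on an irreducible curve. So $[k_y]-[k_{y'}]$ lies in the image of the Jacobian of its normalisation, which is divisible. Hence $\rk\cF:=\chi_R(\cF\otimes^{\mathbf L}k_y)$ is independent of $y$. The homomorphism $\chi_R(\cF\otimes^{\mathbf L}-)-\rk\cF\cdot\chi(-)$ kills the classes of points. Rank and determinant identify the quotient of $K_0(Y)$ by these classes with $\mathbb{Z}\oplus\Pic(Y)$. A homomorphism $\Pic(Y)\to\mathbb{Z}$ kills $\Pic^0(Y)$, so it is intersection with a rational class. This proves the formula.

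For an ample line bundle $L$ we have $\chi_R(\cF\otimes L^n)\geq0$ when $n\gg0$. This gives $\rk\cF\geq0$, and gives $c_1(\cF)\cdot L\geq0$ if $\rk\cF=0$. Nef classes are limits of ample ones.
\end{proof}

On a disconnected surface these invariants are defined on each component, and intersection numbers are summed over the components.

\subsection{Lifting solutions of linear equations}

\begin{lemma}\label{lift}
Let $Z$ be an irreducible affine variety and $\mathbf{M}$ a matrix over $\cO(Z)\otimes R$. There is a dense open subset $Z_1$ of $Z$ with the following property. Let $T^\circ\to Z$ be a morphism from a connected smooth affine curve, taking a point $t_0$ into $Z_1$. Then every solution of $\mathbf{M}(t_0)x=0$ over $R$ is the value at $t_0$ of a solution of $\mathbf{M}x=0$ over $\cO(T^\circ)\otimes R$.
\end{lemma}

\begin{proof}
We first show that the length of the image of $\mathbf{M}(z)$ takes its maximum value on a dense open set $Z_1$. Writing $R$ as a matrix ring, we may assume for this purpose that $R$ is a division ring. Zero sets of elements of $\Lambda=\cO(Z)\otimes R$ are closed in $Z$, so irreducibility shows that the noetherian ring $\Lambda$ is a domain.

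Let $\mathbf{M}'$ be a square submatrix of the largest size which is invertible at some point $z_1$. It acts injectively on columns over $\Lambda$, because it does so on the associated graded module for the separated $\mathfrak{m}_{z_1}$-adic filtration. It is therefore invertible over the quotient division ring of $\Lambda$. Thus $\mathbf{M}'\mathbf{M}''=\lambda I$ for some matrix $\mathbf{M}''$ over $\Lambda$ and some nonzero $\lambda\in\Lambda$. Take $Z_1=\{z:\lambda(z)\neq0\}$.

Now let $K$ be the cokernel of $\mathbf{M}$ over $\cO(T^\circ)\otimes R$, and let $h_i(t)$ be the length of $\Tor_i^{\cO(T^\circ)}(K,k_t)$. Extending $K$ to the completion of $T^\circ$ and using (\ref{div}), we see that $h_0(t)-h_1(t)$ is constant. We have $h_1(t)=0$ for all but finitely many $t$, and $h_0$ takes its minimum at $t_0$. Hence $h_1(t_0)=0$. This says that the kernel of $\mathbf{M}$ maps onto the kernel of $\mathbf{M}(t_0)$.
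\end{proof}

\section{The obstruction}\label{obstruction}

\subsection{The correspondence attached to a representation}
Keep the notation of \S\ref{setup}. Let $\varphi:H\to R$ be a homomorphism to a simple artinian algebra, and let $r$ be the length of $R$ as a right module. Let $C\otimes C$ act on the right $R$-module $E=C\otimes R$ by
$$(a\otimes b)\cdot\xi=(a\otimes1)\rho_\varphi(b)\xi.$$
For either copy of $C$, the element $1\in E$ is a free generator over $C\otimes R$; for the second copy this is Lemma \ref{beta}. Put $E_n=W^n\otimes R$. The same lemma gives $E_n=\rho_\varphi(W^n)(1\otimes R)$, so
\begin{equation}\label{En}
(W^s\otimes W^t)\cdot E_0=E_{s+t}.
\end{equation}

Let $j:X\times X\to\Xb\times\Xb$ be the inclusion, and let $\cE$ be the $R$-subsheaf of $j_*E$ generated by $1$. Write $\cE(s,t)$ for its twist by $\cO(sD)\boxtimes\cO(tD)$, again a subsheaf of $j_*E$. Apply Serre vanishing to the kernel of $\cO\otimes R\to\cE$, and use (\ref{c}) and (\ref{En}). For fixed $s,t$ and $n\gg0$ this gives
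\begin{equation}\label{sandwich}
E_{2n-s-t}\subseteq H^0(\cE(n-s,n-t))\subseteq E_{2n-s-t+2c}.
\end{equation}
The length of $E_n$ grows linearly, so $\cE$ has rank $0$ on every component. Set
$$\gamma=c_1(\cE).$$

\begin{lemma}\label{degrees}
The sheaves $\cE$ and $j_*E$ agree on $X\times\Xb$ and on $\Xb\times X$. For $x\in X$,
$$\gamma\cdot(\{x\}\times\Xb)=\gamma\cdot(\Xb\times\{x\})=r.$$
\end{lemma}

\begin{proof}
On $X\times\Xb$, the sheaf $j_*E$ is the union of the sheaves $\cE(0,t)$. For $t\gg0$ these are generated by their sections over $X\times\Xb$. All such sections lie in $E=(C\otimes1)\cdot E_0$, so they are sections of $\cE$. Thus $\cE=j_*E$ on $X\times\Xb$. Since $j$ is affine and $E$ is free over $C\otimes1$, Lemma \ref{c1} gives
$$\gamma\cdot(\{x\}\times\Xb)=\chi_R(\cE\otimes^{\mathbf L}\cO_{\{x\}\times\Xb})=\mathrm{length}_R(E/\mathfrak{m}_xE)=r.$$
The same argument applies to the other factor.
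\end{proof}

Let $\mathfrak{n}=\cO(-1,0)+\cO(0,-1)$ be the ideal sheaf of the finite scheme $D\times D$.

\begin{proposition}\label{finite}
Let $\alpha:\Xb\to A$ be a morphism to an abelian variety, and put $\delta(x,y)=\alpha(x)-\alpha(y)$. Let $\Sigma\subseteq A$ be the scheme-theoretic image under $\delta$ of the finite scheme defined by $\mathfrak{n}^{2c+1}$. If $\gamma\cdot\delta^*\Xi=0$ for some ample line bundle $\Xi$ on $A$, then $E$ is annihilated by the ideal of $\delta^{-1}(\Sigma)$.
\end{proposition}

\begin{proof}
Replacing $\Xi$ by a power, assume that $\Xi$ and $\mathcal{I}_\Sigma\otimes\Xi$ are globally generated. Choose a section $\sigma_0$ of $\Xi$ whose pullback vanishes at no associated point of $\cE$. Then $\sigma_0:\cE\to\cE\otimes\delta^*\Xi$ is injective. By Lemma \ref{c1}, the Hilbert polynomial of its cokernel is the constant $\gamma\cdot\delta^*\Xi=0$. So $\sigma_0$ is an isomorphism.

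Let $\sigma\in H^0(\mathcal{I}_\Sigma\otimes\Xi)$. Then $\eta=\sigma_0^{-1}\sigma$ is an endomorphism of $\cE$ with image in
$$\mathfrak{n}^{2c+1}\cE=\sum_{s+t=2c+1,\ s,t\geq0}\cE(-s,-t).$$
Twist by $(n,n)$ with $n\gg0$ and take global sections. By Serre vanishing and (\ref{sandwich}), $\eta(E_{2n})\subseteq E_{2n-1}$. In particular,
$$(W^{2n}\otimes1)\,\eta(1)\subseteq H^0((2n-1)D)\otimes R.$$
As $W^{2n}$ generates $\cO(2nD)$, this forces $\eta(1)\in H^0(-D)\otimes R=0$. Hence $\eta=0$, and $\sigma$ annihilates $\cE$.
\end{proof}

Notice that $\Sigma$ does not depend on $R$ or $\varphi$.

\subsection{The numerical identity}\label{numerical}
Assume now that $\omega_X$ has infinite order, and take $Z,Z_0,f,M,e_i$ from Proposition \ref{Z}. For a commutative $\cO(Z)$-algebra $\cO'$ put $M'=M\otimes_{\cO(Z)}\cO'$. Let $(M'\otimes R)_\rho$ denote $M'\otimes R$ with $C$ acting through $\rho_\varphi$. It is generated over $C\otimes\cO'\otimes R$ by the $e_i$, because $C\otimes R=\rho_\varphi(C)(1\otimes R)$.

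Consider the matrices $x=(x_{ji})$ over $\cO'\otimes R$ for which $e_i\mapsto\sum_je_jx_{ji}$ defines a homomorphism of $C\otimes\cO'\otimes R$-modules
\begin{equation}\label{inter}
M'\otimes R\longrightarrow(M'\otimes R)_\rho.
\end{equation}
The condition is that $\sum_{i,j}\rho_\varphi(b_i)e_jx_{ji}=0$ for each of the finitely many defining relations $\sum b_ie_i=0$ of $M$. Now $M$ is a direct summand of a free $\cO(Z)$-module. So the condition is a linear system $\mathbf{M}x=0$ in the entries of $x$, where $\mathbf{M}$ is a finite matrix over $\cO(Z)\otimes R$ which does not depend on $\cO'$. At each point of $Z_0$, the map $\beta$ of Lemma \ref{beta} provides an invertible solution.

Let $Z_1$ be the open set which Lemma \ref{lift} attaches to $\mathbf{M}$, and fix $z_0\in Z_0\cap Z_1$.

Let $T$ be a connected smooth projective curve of genus $g$. Suppose that $T^\circ$ is an affine open subset with a morphism $T^\circ\to Z$ taking $t_0$ to $z_0$. Shrinking $T^\circ$, we assume that the maximal ideal of $t_0$ has a generator $\tau$. The composite $T^\circ\to J$ extends to $f_T:T\to J$. Let $\cP=(\mathrm{id}\times f_T)^*\cL$. This line bundle on $\Xb\times T$ has degree $0$ on every component of every fibre of either projection. Define
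$$a_T:\Xb\to\Jac(T),\quad x\mapsto\cP|_{\{x\}\times T},\qquad\delta_\pm(x,y)=a_T(x)\pm a_T(y),$$
and let $\vartheta_T$ be the class of the theta divisor on $\Jac(T)$.

We recall a standard formula. Let $Y$ be smooth and projective, with projection $q:Y\times T\to Y$. Let $\cM$ be a line bundle on $Y\times T$ which is numerically trivial on the fibres of both projections, and let $\mu:Y\to\Jac(T)$ be its classifying map. The determinantal description of the theta divisor and the Grothendieck--Riemann--Roch theorem give
\begin{equation}\label{GRR}
-\mu^*\vartheta_T\equiv c_1(\mathbf{R}q_*\cM)\equiv\tfrac12q_*\bigl(c_1(\cM)^2\bigr).
\end{equation}

\begin{proposition}\label{zero}
With this notation, $\gamma\cdot\delta_-^*\vartheta_T=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: an additive invariant.} For an $R$-sheaf $\cG$ on $\Xb\times T$ put
$$\langle\cG\rangle=\chi_R(\cG\otimes\cP)-\chi_R(\cG\otimes\cP^{-1}).$$
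If $\cG$ vanishes on $X\times T^\circ$, it has a finite filtration by $R$-sheaves on components of fibres, so $\langle\cG\rangle=0$ by (\ref{div}). The category of $R$-sheaves on $X\times T^\circ$ is the quotient by the sheaves of this kind. Therefore $\langle-\rangle$ induces an additive function on finitely generated $C\otimes\cO(T^\circ)\otimes R$-modules.

\emph{Step 2: comparison of two modules.} Take $\cO'=\cO(T^\circ)$. We claim that
\begin{equation}\label{equal}
\langle M'\otimes R\rangle=\langle(M'\otimes R)_\rho\rangle.
\end{equation}
By Lemma \ref{lift} there is a map (\ref{inter}), with matrix $x$, which specialises to $\beta$ at $t_0$. It is injective, since $\beta$ is injective and $M'\otimes R$ is $\tau$-torsion-free and $\tau$-adically separated. Let $K$ be its cokernel. Extend $K$ to $\Xb\times T$ by taking the $R$-subsheaf $\cK$ of its direct image generated by the $e_i$.

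The $\cO'\otimes R$-submodule of $K$ generated by the $e_i$ is a quotient of $\operatorname{coker}(x)$. As $x(t_0)$ is invertible, $\tau$ acts surjectively on it. So $\tau$ acts surjectively on $\cK|_{\Xb\times T^\circ}$, and hence bijectively, by the noetherian property. Thus $\cK\otimes^{\mathbf L}\cO_F=0$, where $F=\Xb\times\{t_0\}$. Applying Lemma \ref{c1} to points of $F$ and to $\cO_F$, we find that $\cK$ has rank $0$ on each component and that $c_1(\cK)\cdot F=0$.

Now apply (\ref{GRR}) with $Y=\Xb\times T$ and
$$\cM=\cP_{13}\otimes\cO\bigl(n(\Delta_T-T\times\{t_0\}-\{t_0\}\times T)\bigr)_{23},$$
where $\Delta_T$ is the diagonal and subscripts indicate pullbacks to $\Xb\times T\times T$. It shows that
$$G-n\,c_1(\cP)+n^2gF$$
is nef for all $n\in\mathbb{Z}$, where $G$ is the pullback of $a_T^*\vartheta_T$. By Lemma \ref{c1}, $c_1(\cK)\cdot G\geq n\,c_1(\cK)\cdot c_1(\cP)$ for all $n$. Hence $\langle K\rangle=2c_1(\cK)\cdot c_1(\cP)=0$, which proves (\ref{equal}).

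\emph{Step 3: evaluation of both sides.} Let $h=\deg a_T^*\vartheta_T$. The module $M'\otimes R$ extends to $\cP\otimes R$. So (\ref{GRR}), with $Y=\Xb$, gives
$$\langle M'\otimes R\rangle=r\bigl(\chi(\cP^2)-\chi(\cO)\bigr)=-r\deg(2a_T)^*\vartheta_T=-4rh.$$
By Lemma \ref{degrees}, the complex $\cG=\mathbf{R}p_{23*}(\cE_{12}\otimes\cP_{13})$, formed on $\Xb\times\Xb\times T$, restricts on $X\times T^\circ$ to $(M'\otimes R)_\rho$. The projection formula, Lemma \ref{c1} and (\ref{GRR}) give
$$\chi_R(\cG\otimes\cP^{\pm1})=\chi_R\bigl(\cE\otimes^{\mathbf L}\mathbf{R}p_{12*}(\cP_{13}\otimes\cP_{23}^{\pm1})\bigr)=(1-g)\chi_R(\cE)-\gamma\cdot\delta_\pm^*\vartheta_T.$$
Thus (\ref{equal}) says that
$$\gamma\cdot\delta_-^*\vartheta_T-\gamma\cdot\delta_+^*\vartheta_T=-4rh.$$
On the other hand, the theorem of the cube gives $\delta_-^*\vartheta_T+\delta_+^*\vartheta_T\equiv2p_1^*a_T^*\vartheta_T+2p_2^*a_T^*\vartheta_T$. So, by Lemma \ref{degrees},
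$$\gamma\cdot\delta_-^*\vartheta_T+\gamma\cdot\delta_+^*\vartheta_T=4rh.$$
Adding the two equations proves the proposition.
\end{proof}

\subsection{An ideal killed by all representations}

\begin{theorem}\label{obstr}
Let $X$ be a smooth affine curve such that $\omega_X$ has infinite order, and suppose that $\cO(X)$ is a right coideal subalgebra of a Hopf algebra $H$. Then there is a nonzero ideal of $\cO(X)$ which is killed by every homomorphism from $H$ to a simple artinian $k$-algebra. In particular, $H$ does not satisfy {\bf(A)}.
\end{theorem}

\begin{proof}
Let $B$ be the abelian subvariety of $J$ generated by the differences of points of $f(Z)$. It is nonzero. Put $A=\Pic^0(B)$, and define $\alpha:\Xb\to A$ by $\alpha(x)=\cL|_{\{x\}\times B}$. The map $\alpha$ is nonconstant on some component. For otherwise it would be zero, by the normalisation of $\cL$, and the seesaw principle would make all the line bundles in $B$ isomorphic.

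Define $\delta$ and $\Sigma$ as in Proposition \ref{finite}, and let $o\in X$ be the point given by $\varepsilon$. Let $\mathfrak{a}\subseteq C$ be the ideal of the inverse image of $\Sigma$ under $y\mapsto\delta(o,y)$. Since $\Sigma$ is finite, $\mathfrak{a}\neq0$.

Now let $\varphi:H\to R$ be given, and choose $z_0$ as in \S\ref{numerical}. Every point of $Z$ is joined to $z_0$ by an irreducible curve. So there are finitely many curves $T$, as in \S\ref{numerical}, such that the images of the maps $g_T=f_T-f(z_0):T\to B$ generate $B$. By duality, the homomorphisms $u_T=g_T^*:A\to\Jac(T)$ have finite common kernel. Hence the class $\Xi=\sum_Tu_T^*\vartheta_T$ is ample on $A$.

Line bundles in $\Pic^0(J)$ are invariant under translation, so $a_T=u_T\circ\alpha$. Proposition \ref{zero} therefore gives $\gamma\cdot\delta^*\Xi=0$. By Proposition \ref{finite}, the ideal of $\delta^{-1}(\Sigma)$ annihilates $E$. So $1\otimes\mathfrak{a}$ annihilates $E/(\mathfrak{m}_o\otimes1)E=R$. On this quotient $1\otimes b$ acts as left multiplication by $(\varepsilon\otimes\varphi)\Delta(b)=\varphi(b)$. Thus $\varphi(\mathfrak{a})=0$.

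The last assertion follows because $C$ is reduced.
\end{proof}

\section{Complete intersections}

\subsection{Commuting matrices of linear forms}\label{matrices}
Take the data of Theorem \ref{CI}. Put $\Pi=k[y_0,\ldots,y_N]$ and $d=N-q$. Choose forms $t_1,\ldots,t_d$, of the same degree as $z$, which complete $F_1,\ldots,F_q,z$ to a system of parameters of $\Pi$. Then $\pi=(t_1/z,\ldots,t_d/z):Y\to\mathbb{A}^d$ is finite and flat.

Let $\mathfrak{C}$ be the class of finite dimensional spaces $V$ equipped with a degree-preserving algebra homomorphism $\rho_V:\Pi\to\Pi\otimes\End(V)$ such that
\begin{equation}\label{class}
\rho_V(F_i)=F_i\otimes1,\qquad\rho_V(z)=z\otimes1,\qquad\rho_V(t_j)=(t_j+\lambda_jz)\otimes1
\end{equation}
for some $\lambda\in k^d$, called the \emph{parameter} of $V$. We regard $\Pi\otimes V$ as a module over $k[y,y']$, with $y'_i$ acting as $\rho_V(y_i)$. It is supported on the variety $\Gamma_\lambda$ defined by the $N+1$ forms
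$$F_i(y')-F_i(y),\qquad z(y')-z(y),\qquad t_j(y')-t_j(y)-\lambda_jz(y),$$
which we call $G_0,\ldots,G_N$. The next lemma is the construction of \cite{BH,HUB}.

\begin{lemma}\label{ulrich}
For every $\lambda\in k^d$ there is $V\in\mathfrak{C}$ with parameter $\lambda$ such that the support of $\Pi\otimes V$ is all of $\Gamma_\lambda$.
\end{lemma}

\begin{proof}
Write a form $G$ of degree $e$ as $\sum_i\ell_{i1}\cdots\ell_{ie}$ with the $\ell_{ij}$ linear. Let $B_i$ be the $e\times e$ cyclic shift matrix with entries $\ell_{i1},\ldots,\ell_{ie}$. Let $\Omega=\mathrm{diag}(1,\zeta,\ldots,\zeta^{e-1})$, where $\zeta$ is a primitive $e$th root of unity. The summands of
$$\mathbf{A}=\sum_i\Omega^{\otimes(i-1)}\otimes B_i\otimes I\otimes\cdots\otimes I$$
$\zeta$-commute, so the quantum binomial theorem gives $\mathbf{A}^e=G\cdot I$.

Form such a matrix $\mathbf{A}_i$ for each $G_i$, and take the tensor product over $k[y,y']$ of the corresponding two-term complexes. This is a linear complex of length $N+1$ whose homology is killed by $G_0,\ldots,G_N$. These forms, together with $y_0,\ldots,y_N$, are a system of parameters. By the acyclicity lemma the complex resolves $Q=\bigotimes_i\operatorname{coker}\mathbf{A}_i$.

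Thus $Q$ is Cohen--Macaulay of dimension $N+1$ and finite over $k[y]$, so it is free over $k[y]$. Its Hilbert series is $(\dim Q_0)(1-s)^{-N-1}$, so $Q=\Pi\otimes V$ with $V=Q_0$. The action of $y'$ defines $\rho_V$. Finally, $\mathbf{A}_i$ is singular exactly where $G_i$ vanishes, so $Q$ has support $\Gamma_\lambda$.
\end{proof}

\subsection{The Hopf algebra}

\begin{proposition}\label{hopf}
There is an affine residually finite dimensional Hopf algebra $H$, with bijective antipode, such that $\Pi$ is a graded $H$-comodule algebra in which $F_1,\ldots,F_q,z$ are coinvariant. Moreover, for every $V\in\mathfrak{C}$ there is a homomorphism $\varphi:H\to\End(V)$ with $\rho_\varphi=\rho_V$.
\end{proposition}

\begin{proof}
The class $\mathfrak{C}$ contains $k$, with $\rho_k=\mathrm{id}$. It is closed under tensor products, with $\rho_{V\otimes V'}=(\rho_V\otimes\mathrm{id})\rho_{V'}$. We show that it has duals.

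By (\ref{class}), $\Pi\otimes V$ is a maximal Cohen--Macaulay module for the action of $\Pi$ through $\rho_V$. It is therefore free, and its Hilbert series shows that a basis of $V$ is a basis of it. In other words, the map
$$u_V:\Pi\otimes V\to\Pi\otimes V,\qquad a\otimes v\mapsto\rho_V(a)(1\otimes v),$$
is bijective. The operators $\sigma(a)=u_V^{-1}(a\otimes1)u_V$ commute with $\Pi\otimes1$. They define a homomorphism $\sigma:\Pi\to\Pi\otimes\End(V)$ which satisfies (\ref{class}) with parameter $-\lambda$. Since $\Pi$ is commutative, transposing $\sigma$ in the factor $\End(V)$ makes $V^*$ a member of $\mathfrak{C}$. By construction, $u_{V^*}$ is obtained from $u_V^{-1}$ by transposition in that factor.

Let $\mathcal{H}$ be Takeuchi's free Hopf algebra \cite{Ta} on the coalgebra $\bigoplus_n\End(\Pi_n)^*$. It is generated by the entries of matrices $u_n^{(j)}$ of size $\dim\Pi_n$, for $n,j\geq0$. The relations say that the transpose of $u_n^{(j+1)}$ is inverse to $u_n^{(j)}$. The matrices $u_n^{(0)}$ define a coaction on $\Pi$.

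Each $V\in\mathfrak{C}$ is an $\mathcal{H}$-module. Indeed, let $u^{(j)}$ act as the operator $u$ of the $j$th iterated dual of $V$ if $j$ is even, and as its transpose in both factors if $j$ is odd. An $\mathcal{H}$-module is determined by the action of $u^{(0)}$. So the tensor products and duals in $\mathfrak{C}$ agree with those of $\mathcal{H}$-modules. It follows that the intersection $I$ of the annihilators of the members of $\mathfrak{C}$ is a Hopf ideal.

Set $H=\mathcal{H}/I$, which is residually finite dimensional. The coaction $\rho:\Pi\to\Pi\otimes H$ is an algebra homomorphism fixing the $F_i$ and $z$, because this is true of every $\rho_V$.

Finally, apply Lemma \ref{theta} to $\Pi$. The module $\Theta$ is graded free of rank $1$. Its homogeneous generator $x$ spans a subcomodule, so $\rho(x)=x\otimes g$ with $g$ group-like. By (\ref{twist}), $S^2(h)=g^{-1}hg$ for every matrix coefficient $h$ of $\Pi$. The coefficients of $\Pi_1$ generate $H$ as a Hopf algebra, so this formula holds on all of $H$. Hence $S$ is bijective, and $H$ is generated as an algebra by $g^{\pm1}$, the coefficients of $\Pi_1$ and their images under $S$.
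\end{proof}

\subsection{Faithful flatness}
The algebra $C=\cO(Y)$ is obtained from $\Pi/(F_1,\ldots,F_q)$ by taking the Veronese subalgebra of degree $\deg z$ and setting $z=1$. It is therefore an $H$-comodule algebra.

\begin{lemma}\label{proj}
Every nonzero Hopf module $M$ which is finitely generated over $C$ is projective and faithful over $C$.
\end{lemma}

\begin{proof}
Let $y\in Y$ and $\lambda\in k^d$, and take $V$ as in Lemma \ref{ulrich}. By Lemma \ref{beta}, $E=C\otimes V$ is free for both of the commuting actions $a\otimes1$ and $\rho_V(a)$. Put $E_y=E/\rho_V(\mathfrak{m}_y)E$, regarded as a module for the first action. Lifting points of $Y$ to the locus $z=1$ in $k^{N+1}$, we see from Lemma \ref{ulrich} that the support of $E_y$ is exactly $\pi^{-1}(\pi(y)-\lambda)$.

Form $M\otimes_CE$ using the first action, and view it as a module for the second. By Lemma \ref{beta} it is isomorphic to $M\otimes V$. Hence
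$$\Tor_i^C(M,k_y)\otimes V\cong\Tor_i^C(M,E_y)\qquad(i\geq0).$$
As $Y$ is reduced, $M$ is locally free on a dense open set. We can choose $\lambda$ so that this set contains the support of $E_y$. Then $\Tor_1^C(M,k_y)=0$. This holds for all $y$, so $M$ is projective.

We can also choose $\lambda$ so that the support of $E_y$ meets that of $M$. The case $i=0$ then gives $M\otimes_Ck_y\neq0$. This holds for all $y$, so $M$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CI}]
Choose $o\in Y$. Then $\iota=(\mathrm{ev}_o\otimes\mathrm{id})\rho:C\to H$ is a homomorphism of comodule algebras, and makes $H$ a Hopf module under left multiplication. By Lemma \ref{proj}, the Hopf submodule $\iota(C)$ is faithful. So $\iota$ embeds $C$ as a right coideal subalgebra. The Hopf module $H/\iota(C)$ is a directed union of finitely generated ones, so it is flat. Therefore $H$ is a faithfully flat left $C$-module.

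For the other side, $C$ is also a comodule algebra for the Hopf algebra $H^{\mathrm{op}}$. Transposing the matrices in Lemma \ref{ulrich} gives $H^{\mathrm{op}}$-modules with the same parameters and supports. The same argument therefore applies to $H^{\mathrm{op}}$.
\end{proof}

\subsection{Curves with torsion canonical bundle}

\begin{lemma}\label{embed}
Let $X$ be a smooth affine curve with $\omega_X^\ell\cong\cO_X$ for some $\ell\geq1$. Then $X$ is a union of connected components of a smooth curve $Y$ of the form in Theorem \ref{CI}.
\end{lemma}

\begin{proof}
Identify $\omega_X^\ell$ with $\cO_X$. Since $X$ is affine, every function is a sum of products of $\ell$ sections of $\omega_X$. Choose sections $s_0,\ldots,s_N$ such that $1$, and each member of a finite generating set of $\cO(X)$, is a form of degree $\ell$ in the $s_i$. Say $1=z(s)$. Adding zero sections, we may assume that $N\geq2$ and that $\ell$ divides $N+2$.

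The $s_i$ embed $X$ as a closed subscheme of $\mathbb{P}^N\setminus\{z=0\}$, with $\cO(1)|_X=\omega_X$. By adjunction, the normal bundle has determinant $\omega_X^{N+2}\cong\cO_X$. A vector bundle with trivial determinant on a smooth affine curve is trivial. So for $n\gg0$ there are forms $F_1^0,\ldots,F_{N-1}^0$ of degree $n\ell$, vanishing on $X$, such that the $F_i^0/z^n$ give a basis of the conormal bundle.

Let $X'$ be the closure of $X$ in $\mathbb{P}^N$, with homogeneous ideal $\mathfrak{b}$. Take $n$ so large that $(\mathfrak{b}^2)_{n\ell}$ has no base points outside $X'$. Put $F_i=F_i^0+Q_i$, where $Q_i\in(\mathfrak{b}^2)_{n\ell}$. The pairs $(y,(Q_i))$ with $y\notin X'$ and all $F_i(y)=0$ form an affine space bundle over $\mathbb{P}^N\setminus X'$. By generic smoothness and a dimension count, for general $Q_i$ the scheme $\{F_1=\cdots=F_{N-1}=0\}\setminus X'$ is empty or a smooth curve, and meets $\{z=0\}$ in a finite set.

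The set $X'\cap\{z=0\}$ is finite too, so $F_1,\ldots,F_{N-1},z$ is a regular sequence. By Nakayama's lemma the $F_i/z^n$ generate the ideal of $X$ near $X$. Hence the resulting curve $Y$ is smooth, and $X$ is open and closed in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{embed} and Theorem \ref{CI} give (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. If (iii) holds, then $\omega_Y$ has finite order by Theorem \ref{obstr}. So does its restriction $\omega_X$.
\end{proof}

\section{Examples}

\subsection{Curves with one puncture}
Let $\Xb$ be a connected smooth projective curve of genus $g\geq2$, with canonical class $K$. Choose a divisor class $\xi$ of degree $1$ with $(2g-2)\xi=K$. For $X=\Xb\setminus\{p\}$ we have $\Pic(X)=\Pic(\Xb)/\mathbb{Z}p$. So $\omega_X$ has finite order if and only if $p-\xi$ is a torsion point of $\Jac(\Xb)$. Raynaud's theorem \cite{Ra} states that, in characteristic $0$, a curve of genus at least $2$ in an abelian variety contains only finitely many torsion points. With Theorem \ref{obstr} this proves Corollary \ref{punct}.

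For a specific example take $k=\mathbb{C}$, let $\Xb$ be the completion of $y^2=x^5+1$, and let $\xi$ be its point $\infty$ at infinity. The curve $\Xb\setminus\{\infty\}$ is a quantum homogeneous space by \cite{BT}. Now let $p$ be a point with transcendental $x$-coordinate. Torsion points of the Jacobian are defined over $\overline{\mathbb{Q}}$, so $p-\infty$ has infinite order. Hence $\Xb\setminus\{p\}$ is not a quantum homogeneous space of any noetherian Hopf algebra.

\subsection{Curves with several punctures}
For $X=\Xb\setminus\{p_1,\ldots,p_n\}$, condition (i) of Theorem \ref{main} says that $mK\sim\sum a_ip_i$ for some integers $a_i$ and $m\geq1$. If $g\leq1$ this always holds. If $g\geq2$, the $a_i$ are not all zero, so each such relation defines a proper closed subset of $\Xb^n$. Over an uncountable field, therefore, a very general choice of $n\geq1$ punctures on any curve of genus at least $2$ gives a curve which is not a quantum homogeneous space of any Hopf algebra satisfying {\bf(A)}.

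\subsection{Plane curves}
Take $N=2$, $q=1$ and $z=y_0$ in Theorem \ref{CI}. We find that every reduced affine plane curve is a quantum homogeneous space of an affine residually finite dimensional Hopf algebra, with no additional components. This includes the curves $f(y)=g(x)$ of \cite{BT} in all degrees, although we make no claim about the particular Hopf algebras $A(g,f)$ constructed there. With $N$ arbitrary, the same conclusion holds for every reduced affine hypersurface.

\begin{thebibliography}{99}

\bibitem{BH} J. Backelin and J. Herzog, \emph{On Ulrich-modules over hypersurface rings}, in Commutative Algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ. 15, Springer, 1989, 63--68.

\bibitem{BT} K. Brown and A. A. Tabiri, \emph{Plane curves which are quantum homogeneous spaces}, arXiv:1810.09509.

\bibitem{BZ} K. A. Brown and J. J. Zhang, \emph{Dualising complexes and twisted Hochschild (co)homology for noetherian Hopf algebras}, J. Algebra 320 (2008), 1814--1850.

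\bibitem{CWZ} K. Chan, C. Walton and J. J. Zhang, \emph{Hopf actions and Nakayama automorphisms}, J. Algebra 409 (2014), 26--53.

\bibitem{GZ} K. R. Goodearl and J. J. Zhang, \emph{Noetherian Hopf algebra domains of Gelfand-Kirillov dimension two}, J. Algebra 324 (2010), 3131--3168.

\bibitem{HUB} J. Herzog, B. Ulrich and J. Backelin, \emph{Linear maximal Cohen-Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra 71 (1991), 187--202.

\bibitem{K} U. Kr\"ahmer, \emph{On the Hochschild (co)homology of quantum homogeneous spaces}, Israel J. Math. 189 (2012), 237--266.

\bibitem{KM} U. Kr\"ahmer and M. Martins, \emph{The nodal cubic and quantum groups at roots of unity}, preprint.

\bibitem{KT} U. Kr\"ahmer and A. A. Tabiri, \emph{The nodal cubic is a quantum homogeneous space}, Algebr. Represent. Theory 20 (2017), 655--658.

\bibitem{Man} Yu. I. Manin, \emph{Quantum Groups and Noncommutative Geometry}, second edition, Springer, 2018.

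\bibitem{MW} A. Masuoka and D. Wigner, \emph{Faithful flatness of Hopf algebras}, J. Algebra 170 (1994), 156--164.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem{Ra} M. Raynaud, \emph{Courbes sur une vari\'et\'e ab\'elienne et points de torsion}, Invent. Math. 71 (1983), 207--233.

\bibitem{Sk} S. Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. 359 (2007), 2597--2623.

\bibitem{Ta} M. Takeuchi, \emph{Free Hopf algebras generated by coalgebras}, J. Math. Soc. Japan 23 (1971), 561--582.

\end{thebibliography}

\end{document}
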